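\documentclass{article}
\usepackage[height=9in, width=6.5in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\um}{u_{\mathrm{max}}}
\newcommand{\uB}{u^{\mathrm{B}}}
\newcommand{\uN}{u_N^{\mathrm{SSE}}}
\newcommand{\rw}{\rho^{\mathrm{Wyl}}}
\newcommand{\Q}{\mathcal{Q}_\delta}
\newcommand{\J}{\mathcal{J}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Small-Dispersion Limit of Intermediate Long Wave\\ Soliton Ensembles via an Abel-Type Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

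\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M. D. Mitchell's theorem that semiclassical soliton ensembles of the intermediate long wave equation converge in $L^2(\R)$ to the solution of inviscid Burgers' equation, uniformly up to the time of gradient catastrophe.
A single Abel-type transform turns the Lax--Levermore energy into an integral of scalar quadratics, one for each level set of the initial condition.
Minimizing each quadratic separately produces the Burgers solution.
No variational conditions or ansatz for the support of the minimizer are needed.
\end{abstract}

\section{Introduction}

Long internal waves in a stratified fluid of finite depth are modeled by the intermediate long wave (ILW) equation \cite{Joseph,KKD}
\begin{equation}\label{eq:ILW}
u_t+2uu_x+\epsilon\,\mathcal{T}_{\delta\epsilon}[u_{xx}]=0 .
\end{equation}
The depth $\delta>0$ is fixed throughout, $\epsilon>0$ measures the dispersion, and $\mathcal{T}_{\delta\epsilon}$ is the Fourier multiplier with the smooth symbol $\ii\big(\coth(\delta\epsilon\xi)-1/(\delta\epsilon\xi)\big)$.
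Dropping the last term leaves inviscid Burgers' equation. Its solution with initial condition $u_0$ is given by
\begin{equation}\label{eq:Burgers}
\uB\big(y+2tu_0(y),t\big)=u_0(y),\qquad 0\le t<t_{\mathrm c}:=\frac{1}{\sup_{\R}(-2u_0')} .
\end{equation}

P. D. Lax and C. D. Levermore \cite{LL} analyzed the limit $\epsilon\to0^+$ for the Korteweg--de Vries (KdV) equation.
They replaced $u_0$ by a multi-soliton with WKB scattering data, and reduced its determinant formula to a constrained minimization problem.
The method was adapted to the defocusing nonlinear Schr\"odinger hierarchy in \cite{JLM}, and J. Quastel and C. A. Rodriguez \cite{QR} recently extended it to rough KdV data.
M. D. Mitchell \cite{Mitchell} carried it out for \eqref{eq:ILW} and proved convergence to $\uB$ before $t_{\mathrm c}$.
We know of no other proof of that theorem, and our purpose is to give a simpler one.

\subsection{The Modified Scattering Data}

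The scattering theory of \eqref{eq:ILW} was formulated by Y. Kodama, M. J. Ablowitz and J. Satsuma \cite{KAS}.
P. Perry and Y. Wu \cite{PW} have made the direct problem rigorous, mostly for small potentials.
The data below come from the formal WKB analyses of A. A. Minzoni and T. Miloh \cite{MM} and of Mitchell \cite{Mitchell}; for us they are simply definitions.

\begin{definition}[Admissible initial condition]\label{def:admissible}
A positive function $u_0\in\mathcal{C}^1(\R)$ is admissible if it tends to zero at $\pm\infty$, its derivative vanishes only at the one point where it takes its maximum $\um$, and $\int_\R(1+x^2)u_0(x)\,\dd x<\infty$.
\end{definition}

For $0<s\le\um$, the turning points $x_-(s)\le x_+(s)$ are the solutions of $u_0(x)=s$, and we put $x_\pm(0)=\pm\infty$.
The eigenvalues lie on the upper half of the quadratrix
\[
\Q:=\{\kappa\cot(2\delta\kappa)+\ii\kappa \;:\; |\kappa|<\pi/2\delta\}.
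\]
On this curve $\arg\zeta=2\delta\im\zeta$, so that
\[
E(\zeta):=-\zeta+\frac{1+\log(2\delta\zeta)}{2\delta},\qquad \zeta\in\C\setminus(-\infty,0],
\]
restricts to a real, smooth, even function of $\kappa=\im\zeta$.
It increases from $0$ to $\infty$ on $0\le\kappa<\pi/2\delta$, with derivative $|1-2\delta\zeta|^2/(2\delta\kappa)$.
We may therefore label spectral points by their level.
For $a\ge0$, let $\zeta(a)\in\Q$ be the point with $E(\zeta(a))=a$ and $\im\zeta(a)\ge0$, and set
\[
\kappa(a):=\im\zeta(a),\qquad \omega(a):=\im\Big[\Big(\zeta(a)-\frac1{2\delta}\Big)^2\Big].
\]
Since $-2\delta\zeta\ee^{-2\delta\zeta}=-\ee^{2\delta E(\zeta)-1}$, the Weyl law and tail integral of \cite{Mitchell} read
\begin{align}
R(a)&:=\frac1{4\delta}\int_{x_-(a)}^{x_+(a)}(W_0-W_{-1})\big(-\ee^{2\delta(a-u_0(y))-1}\big)\,\dd y, \label{eq:R}\\
\theta_+(a)&:=\kappa(a)x_+(a)+\int_{x_+(a)}^{\infty}\im\Big[\zeta(a)+\frac1{2\delta}W_{-1}\big(-\ee^{2\delta(a-u_0(y))-1}\big)\Big]\,\dd y. \label{eq:theta}
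\end{align}
Here $W_0$ and $W_{-1}$ are the standard branches of the Lambert function \cite[\S4.13]{DLMF}, and they serve only to invert $E$.
For $v<0$, the numbers $-\frac1{2\delta}W_j(-\ee^{2\delta v-1})$ with $j=0,-1$ are the smaller and the larger positive root of $E=v$.
For $v\ge0$, the one with $j=-1$ is $\zeta(v)$.

\begin{definition}[Modified scattering data]\label{def:data}
For $N\ge1$, the dispersion $\epsilon_N$, the eigenvalues $\zeta_n=\zeta(a_n)$ and the norming constants $c_n$, $1\le n\le N$, are given by
\[
\epsilon_N=\frac{R(0)}{\pi N},\qquad R(a_n)=\Big(n-\frac12\Big)\pi\epsilon_N,\qquad c_n=\exp\Big(\frac{2\theta_+(a_n)}{\epsilon_N}\Big).
\]
\end{definition}

Lemmas \ref{lem:Weyl} and \ref{lem:phase} show that these quantities are well defined.

\subsection{The Semiclassical Soliton Ensemble}

Given $\epsilon>0$, distinct levels $a_1,\dots,a_N>0$ and constants $c_n>0$, write $\zeta_n=\zeta(a_n)$ and form the matrices
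\[
\mathbf{C}:=\Big[\frac{\ii}{\zeta_j-\zeta_n^*}\Big]_{n,j=1}^N,\qquad
\mathbf{D}(z,t):=\operatorname{diag}\Big(c_n^{1/2}\,\ee^{-(\kappa(a_n)z+\omega(a_n)t)/\epsilon}\Big),
\]
where $*$ is complex conjugation. Put
\[
Z_N(z,t):=\det(I+\mathbf{D}\mathbf{C}\mathbf{D}),\qquad F_N(z,t):=2\delta\epsilon^2\log Z_N(z,t).
\]
It is classical that the $N$-soliton
\begin{equation}\label{eq:soliton}
u_N(x,t):=\partial_x\,\frac{F_N(x+\ii\delta\epsilon,t)-F_N(x-\ii\delta\epsilon,t)}{2\ii\delta\epsilon}
\end{equation}
solves \eqref{eq:ILW}; see \cite{KAS} and \cite[Chapter 5]{Matsuno}.

\begin{definition}[Semiclassical soliton ensemble]\label{def:SSE}
The ensemble $\uN$ of an admissible $u_0$ is \eqref{eq:soliton} with $\epsilon=\epsilon_N$ and the data of Definition \ref{def:data}.\footnote{This is the ensemble analyzed in \cite[Section 3]{Mitchell}. Two displays in that paper are misprinted: Definition 2.3 has the opposite sign in the exponent of $c_n$, and the entrywise formula for $\mathbf{DCD}$ has $c_nc_j$ in place of $(c_nc_j)^{1/2}$. Only the reading adopted here makes the ensemble translate together with $u_0$.}
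\end{definition}

\subsection{Results and Outline}

\begin{theorem}[{\cite[Theorem 1.1]{Mitchell}}]\label{thm:main}
For every admissible $u_0$,\footnote{If $u_0'$ is unbounded below, then $t_{\mathrm c}=0$. The proof still gives convergence at $t=0$.}
\[
\lim_{N\to\infty}\ \sup_{0\le t<t_{\mathrm c}}\big\|\uN(\diamond,t)-\uB(\diamond,t)\big\|_{L^2(\R)}=0 .
\]
\end{theorem}

We keep the outer frame of \cite{LL,Mitchell}: the largest principal minor governs $Z_N$, and convergence of norms turns weak convergence into strong convergence.
Most of the work in \cite{Mitchell} goes into the minimization problem that lies between these steps.
There, strict convexity is proved by mollification and Fourier analysis, and variational conditions are derived.
The conditions are differentiated and solved under a one-band ansatz, using a continuation of the Lambert function through all its branches.
The result is then verified by contour integration and by evolving the scattering data in time.

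We replace all of this by one substitution $f=\J[\rho]$, under which the energy of a density $\rho$ becomes
\[
\int_0^{\um}\Big[\big(x-x_+(s)-2ts\big)f(s)+\frac12f(s)^2\Big]\,\dd s,\qquad 0\le f(s)\le x_+(s)-x_-(s).
\]
This can be minimized for each $s$ separately.
Section \ref{sec:transform} constructs $\J$, and Section \ref{sec:inverse} proves the theorem.

Two other steps also become shorter.
The passage from minors to densities, for which \cite{Mitchell} refers to the proof of \cite[Part I, Theorem 2.2]{LL}, is done here by dominated convergence.
The complex shifts in \eqref{eq:soliton} are handled by an exact Fourier identity, in place of bounds on the modulus and argument of $Z_N$ and a $\overline\partial$ argument.
Apart from textbook facts, the only result we import is that \eqref{eq:soliton} solves \eqref{eq:ILW}.

\section{An Abel-Type Transform for the Scattering Data}\label{sec:transform}

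From now on $C$ denotes a positive constant that depends only on $\delta$ and $u_0$ and may change from line to line.
We write $(f*g)(a)=\int_0^af(a-s)g(s)\,\dd s$.

\subsection{Two Kernels}

For $s>0$, let $\eta_-(s)<1/2\delta<\eta_+(s)$ be the positive roots of $E=-s$. Define
\[
k(s):=\kappa'(s),\qquad \ell(s):=\frac{2\delta}{\pi}\big(\eta_+'(s)-\eta_-'(s)\big),
\]
and set $k=\ell=0$ for $s\le0$. Both kernels are positive and continuous for $s>0$.
From $1/E'(\zeta)=2\delta\zeta/(1-2\delta\zeta)$ we get
\begin{equation}\label{eq:ODE}
\zeta'(a)=\frac{1}{1-2\delta\zeta(a)}-1 .
\end{equation}
Since $E$ has a double zero at $1/2\delta$, we also get $1/E'=O(|E|^{-1/2})$ near that point. Hence
\begin{equation}\label{eq:kernelbound}
k(s)+\ell(s)\le Cs^{-1/2},\qquad 0<s\le\um .
\end{equation}

\begin{lemma}\label{lem:Sonine}
$(k*\ell)(s)=1$ for all $s>0$.
\end{lemma}

\begin{proof}
Let $p=2\delta\nu>0$. With $w=2\delta\zeta$ we have $\ee^{pE(\zeta)}=w^\nu\ee^{\nu(1-w)}$.
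The roots $\eta_\pm(s)$ together sweep out the positive axis, so Euler's integral gives
\[
\int_0^\infty\ee^{-ps}\ell(s)\,\dd s=\frac1\pi\int_0^\infty w^\nu\ee^{\nu(1-w)}\,\dd w=\frac{\ee^\nu\,\Gamma(\nu)}{\pi\nu^\nu}.
\]
The points $2\delta\zeta(s)$ and their conjugates sweep out the curve $2\delta\Q$, which runs from $-\infty-\ii\pi$ through $1$ to $-\infty+\ii\pi$.
Hankel's loop integral $\frac{1}{2\pi\ii}\int\ee^{\nu w}w^{-\nu}\,\dd w=\nu^{\nu-1}/\Gamma(\nu)$ \cite[Eq.~5.9.2]{DLMF} therefore gives
\[
\int_0^\infty\ee^{-ps}k(s)\,\dd s=\frac1{4\ii\delta}\int_{2\delta\Q}w^{-\nu}\ee^{\nu(w-1)}\,\dd w=\frac1p\cdot\frac{\pi\nu^\nu}{\ee^\nu\,\Gamma(\nu)}.
\]
The product is $1/p$, the Laplace transform of $1$.
By \eqref{eq:kernelbound}, $k*\ell$ is continuous on $(0,\infty)$, and the claim follows.
\end{proof}

The same kernel $k$ factors the interaction between two solitons.

\begin{lemma}\label{lem:Green}
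For distinct $a,b>0$,
\begin{equation}\label{eq:Green}
K(a,b):=\frac1{4\delta}\log\left|\frac{\zeta(a)-\zeta(b)^*}{\zeta(a)-\zeta(b)}\right|=\int_0^\infty k(a-s)\,k(b-s)\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Put $P=1/(1-2\delta\zeta)$. By \eqref{eq:ODE}, $\im P=k$ and
\[
\frac{\zeta'(a)-\zeta'(b)}{\zeta(a)-\zeta(b)}=2\delta P(a)P(b),\qquad
\frac{\zeta'(a)-\zeta'(b)^*}{\zeta(a)-\zeta(b)^*}=2\delta P(a)P(b)^* .
\]
Therefore $(\partial_a+\partial_b)K=\frac12\re\big[P(a)(P(b)^*-P(b))\big]=k(a)k(b)$.
Integrate this along the segment $(a-s,b-s)$, $0\le s\le\min(a,b)$.
At the far end $K$ vanishes, because $\zeta(0)$ is real.
\end{proof}

Both identities have classical roots.
For KdV the two kernels are multiples of $s^{-1/2}$, and Lemma \ref{lem:Sonine} is Abel's inversion formula.
General pairs with $k*\ell=1$ go back to N. Sonine \cite{Sonine}, and the link between $\Gamma$ and the Lambert function is also known; see \cite{Sauzin}.
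The upper half of the quadratrix is, up to an affine map, the trace of the Loewner evolution with linear forcing \cite[Section 3]{KNK}.
In that light, Lemma \ref{lem:Green} is an instance of Hadamard's variational formula for Loewner chains \cite[Section 2.4]{IK}.

\subsection{Transforming the Scattering Data}

For a nonnegative measurable function $\rho$ on $(0,\um)$, define
\[
\J[\rho](s):=\int_s^{\um}k(a-s)\rho(a)\,\dd a,\qquad 0<s<\um .
\]
This is the adjoint of convolution with $k$. Lemma \ref{lem:Sonine} says that
\begin{equation}\label{eq:indicator}
\J\big[\ell(v-\diamond)\big](s)=\mathbf{1}_{\{s<v\}},\qquad 0<v\le\um .
\end{equation}

We will use the decay of $u_0$ in the following form.
For large $|x|$, monotonicity gives $|x|^3u_0(x)\le C\big|\int_{x/2}^xy^2u_0(y)\,\dd y\big|\le C$. Hence
\begin{equation}\label{eq:decay}
|x_\pm(s)|\le Cs^{-1/3}\qquad\text{and}\qquad\int_\R u_0(y)^{2/5}\,\dd y<\infty .
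\end{equation}

\begin{lemma}[The Weyl law]\label{lem:Weyl}
Let $\rw(a):=\int_\R\ell(u_0(y)-a)\,\dd y$. Then
\begin{equation}\label{eq:Weyl}
R(a)=\frac{\pi}{4\delta}\int_a^{\um}\rw(s)\,\dd s,\qquad \J[\rw](s)=x_+(s)-x_-(s).
\end{equation}
Moreover, for $0\le a<b\le\um$,
\begin{equation}\label{eq:Holder}
0<R(a)-R(b)\le C\big(\kappa(b)-\kappa(a)\big)^{1/10}.
\end{equation}
In particular, $R$ is a decreasing homeomorphism of $[0,\um]$ onto the bounded interval $[0,R(0)]$.
\end{lemma}

\begin{proof}
The integrand of \eqref{eq:R} equals $2\delta(\eta_+-\eta_-)(u_0(y)-a)=\pi\int_a^{\um}\ell(u_0(y)-s)\,\dd s$.
So \eqref{eq:Weyl} follows from Tonelli's theorem and \eqref{eq:indicator}.
By \eqref{eq:kernelbound},
\[
\int_a^b\ell(u_0(y)-s)\,\dd s\le C\min\big(b-a,\,u_0(y)\big)^{1/2}\le C(b-a)^{1/10}u_0(y)^{2/5},
\]
and the left side is positive when $u_0(y)>a$.
Integrate in $y$ using \eqref{eq:decay}.
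Finally, $b-a\le C(\kappa(b)-\kappa(a))$, since $E$ is a smooth function of $\kappa$ on $\Q$.
\end{proof}

\begin{lemma}[The phases]\label{lem:phase}
The functions $\kappa$, $\omega$ and $\theta_+$ are bounded and continuous on $(0,\um]$.
They are the convolutions of $k$ with $1$, $-2s$ and $x_+(s)$, respectively. Thus
\begin{equation}\label{eq:V}
V(a;x,t):=\kappa(a)x+\omega(a)t-\theta_+(a)=\int_0^ak(a-s)\big(x-x_+(s)-2ts\big)\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
The functions $\kappa$ and $\omega$ are continuous on $[0,\um]$ and vanish at $0$, so $\kappa=k*1$.
By \eqref{eq:ODE}, the derivative of $(\zeta-1/2\delta)^2$ is $-2\zeta$.
Hence $\omega'=-2\kappa$ and $\omega=-2\,k*1*1$, as claimed.

The integrand of \eqref{eq:theta} is $\kappa(a)-\kappa(a-u_0(y))=\int_0^{u_0(y)}k(a-s)\,\dd s$. By Tonelli's theorem,
\[
\theta_+(a)=\kappa(a)x_+(a)+\int_0^ak(a-s)\big(x_+(s)-x_+(a)\big)\,\dd s=(k*x_+)(a).
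\]
Substitute $s=a\tau$ in $k*x_+$. By \eqref{eq:kernelbound} and \eqref{eq:decay}, the new integrand is bounded by $Ca^{1/6}(1-\tau)^{-1/2}\tau^{-1/3}$.
So $\theta_+$ is bounded, and it is continuous by dominated convergence.
\end{proof}

\section{The Limit of the Semiclassical Soliton Ensemble}\label{sec:inverse}

In this section $\epsilon=\epsilon_N$, and integrals in $a$, $b$ and $s$ run over $(0,\um)$.
Let $\A$ be the set of measurable $\rho$ with $0\le\rho\le\rw$.
Up to parametrization and a constant factor, the energy of \cite{Mitchell} is
\[
\En[\rho](x,t):=\int V(a;x,t)\rho(a)\,\dd a+\frac12\iint K(a,b)\rho(a)\rho(b)\,\dd a\,\dd b,\qquad\rho\in\A .
\]

\subsection{From the Determinant to the Energy}

\begin{theorem}\label{thm:discrete}
There are numbers $r_N\to0$ such that, for all real $x$ and $t$,
\[
\Big|F_N(x,t)+\inf_{\rho\in\A}\En[\rho](x,t)\Big|\le r_N\,(1+|x|+|t|).
\]
\end{theorem}

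\begin{proof}
Partition $(0,\um]$ into the cells $I_n:=\{a:(n-1)\pi\epsilon\le R(a)<n\pi\epsilon\}$.
Then $a_n\in I_n$, and $\int_{I_n}\rw=4\delta\epsilon$ by \eqref{eq:Weyl}.
Let $\En_N$ be the functional $\En$ with $V$ and $K$ replaced by the step functions
\[
V_N(a):=V(a_n)+\frac\epsilon2\log\big(2\kappa(a_n)\big),\qquad
K_N(a,b):=\begin{cases}K(a_n,a_j),&n\ne j,\\0,&n=j,\end{cases}
\qquad a\in I_n,\ b\in I_j .
\]
For $S\subset\{1,\dots,N\}$, let $\rho_S$ equal $\rw$ on $\bigcup_{n\in S}I_n$ and zero elsewhere.
Expanding $Z_N$ in principal minors and using Cauchy's determinant formula, we obtain
\begin{equation}\label{eq:expansion}
Z_N(z,t)=\sum_S\ \prod_{n\in S}\frac{\ee^{-2V(a_n;z,t)/\epsilon}}{2\kappa(a_n)}\prod_{\substack{n,j\in S\\n<j}}\left|\frac{\zeta_n-\zeta_j}{\zeta_n-\zeta_j^*}\right|^2
=\sum_S\exp\Big(-\frac{\En_N[\rho_S](z,t)}{2\delta\epsilon^2}\Big).
\end{equation}

Take $z=x$ real.
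The value $\En_N[\rho]$ depends only on the masses $\int_{I_n}\rho\in[0,4\delta\epsilon]$.
It is affine in each mass separately, because $K_N$ vanishes on the diagonal cells.
Its minimum over $\A$ is therefore attained at a vertex of the cube $[0,4\delta\epsilon]^N$, that is, at some $\rho_S$.
The sum \eqref{eq:expansion} lies between its largest term and $2^N$ times that term, so
\[
0\le F_N+\min_{\A}\En_N\le2\delta\epsilon^2N\log2\le C\epsilon .
\]
It remains to estimate the right side of
\begin{equation}\label{eq:difference}
\sup_{\A}|\En_N-\En|\le\int|V_N-V|\,\rw\,\dd a+\frac12\iint|K_N-K|\,\rw(a)\rw(b)\,\dd a\,\dd b .
\end{equation}

Since $R$ is a homeomorphism, the lengths of the cells tend to zero uniformly.
Since $R(0)-R(a_n)\ge\pi\epsilon/2$, \eqref{eq:Holder} gives $\epsilon^{10}/C\le\kappa(a_n)<\pi/2\delta$.
So the logarithmic term in $V_N$ tends to zero uniformly.
By Lemma \ref{lem:phase} and bounded convergence, the first integral in \eqref{eq:difference} is at most $(1+|x|+|t|)\,o(1)$, with $o(1)$ independent of $x$ and $t$.

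Likewise $K_N\to K$ pointwise off the diagonal.
By \eqref{eq:Holder} we have $|\zeta(a)-\zeta(b)|\ge|R(a)-R(b)|^{10}/C$, and so
\[
0\le K(a,b)\le C\log\frac{C}{|R(a)-R(b)|}.
\]
If $a\in I_n$ and $b\in I_j$ with $n\ne j$, then $|R(a)-R(b)|\le2|R(a_n)-R(a_j)|$.
Hence every $K_N$ obeys the same bound, with a larger $C$.
This majorant is integrable against $\rw(a)\rw(b)\,\dd a\,\dd b$, because $R$ carries $\rw\,\dd a$ to a multiple of Lebesgue measure on $[0,R(0)]$.
The second integral in \eqref{eq:difference} thus tends to zero by dominated convergence.
\end{proof}

\subsection{Minimizing the Energy Level by Level}

\begin{theorem}\label{thm:minimum}
For $x\in\R$ and $0\le t<t_{\mathrm c}$,
\[
-\min_{\rho\in\A}\En[\rho](x,t)=F(x,t):=\int_x^\infty(y-x)\,\uB(y,t)\,\dd y .
\]
\end{theorem}

\begin{proof}
Write $X_\pm(s):=x_\pm(s)+2ts$.
For $t<t_{\mathrm c}$, the map $y\mapsto y+2tu_0(y)$ is an increasing homeomorphism of $\R$. So by \eqref{eq:Burgers},
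\begin{equation}\label{eq:levels}
\{y:\uB(y,t)>s\}=\big(X_-(s),X_+(s)\big).
\end{equation}
In particular, $\uB(\diamond,t)$ and $u_0$ are equimeasurable.

Let $\rho\in\A$ and $f=\J[\rho]$.
Since $k\ge0$, \eqref{eq:Weyl} gives $0\le f\le X_+-X_-$.
Insert \eqref{eq:Green} and \eqref{eq:V} into $\En$ and integrate first in $a$ and $b$; all integrals converge absolutely by \eqref{eq:decay}. This gives
\begin{align}
-\En[\rho](x,t)&=\int\Big[\big(X_+(s)-x\big)f(s)-\frac12f(s)^2\Big]\dd s
=\int\!\!\int_{X_+(s)-f(s)}^{X_+(s)}(y-x)\,\dd y\,\dd s \label{eq:square}\\
&\le\int\!\!\int_{X_-(s)}^{X_+(s)}\max(y-x,0)\,\dd y\,\dd s=F(x,t), \notag
\end{align}
where the last step uses \eqref{eq:levels}.
Equality holds if $f(s)$ is the length of $(X_-(s),X_+(s))\cap(x,\infty)$ for every $s$.
By \eqref{eq:indicator} and \eqref{eq:levels}, this is the case for
\begin{equation}\label{eq:minimizer}
\rho(a)=\int_x^\infty\ell\big(\uB(y,t)-a\big)\,\dd y .
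\end{equation}
By equimeasurability, the same integral taken over all of $\R$ equals $\rw(a)$. Hence this $\rho$ belongs to $\A$.
\end{proof}

The density \eqref{eq:minimizer} is the minimizer found in \cite[Theorem 3.9]{Mitchell}, written in our variables.

\subsection{The Complex Shifts and the Norm}

We now know that $F_N\to F$, and clearly $F''=\uB$, where primes denote derivatives in the first variable.
The next lemma relates $F_N''$ to $\uN$.
The absence of zeros of $Z_N$ and the limit of the norm were obtained by longer arguments in \cite[Theorem 3.1 and Lemma 3.10]{Mitchell}.

\begin{lemma}\label{lem:strip}
For each $t$, the functions $F_N''(\diamond,t)$ and $\uN(\diamond,t)$ are real and Schwartz, and their Fourier transforms satisfy
\begin{equation}\label{eq:Fourier}
\widehat{\uN}(\xi,t)=\frac{\sinh(\delta\epsilon\xi)}{\delta\epsilon\xi}\,\widehat{F_N''}(\xi,t).
\end{equation}
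The norm $\|\uN(\diamond,t)\|_{L^2}$ is independent of $t$ and tends to $\|u_0\|_{L^2}$ as $N\to\infty$.
\end{lemma}

\begin{proof}
First, $Z_N$ has no zeros in the strip $|\im z|\le\delta\epsilon$.
For real $z$ this is clear from \eqref{eq:expansion}.
Otherwise write $Z_N=\det(\mathbf{D})^2\det(\mathbf{D}^{-2}+\mathbf{C})$.
The diagonal entries of $\mathbf{D}^{-2}$ have arguments $2\kappa(a_n)\im z/\epsilon$, which lie all in $(0,\pi)$ or all in $(-\pi,0)$.
As $\mathbf{C}$ is Hermitian, $\im\big[v^\dagger(\mathbf{D}^{-2}+\mathbf{C})v\big]\ne0$ for every $v\ne0$, so $\mathbf{D}^{-2}+\mathbf{C}$ is invertible.

Thus $F_N(\diamond,t)$ is analytic on the closed strip and real on $\R$.
The empty set dominates \eqref{eq:expansion} as $\re z\to+\infty$, and the full set dominates as $\re z\to-\infty$.
For fixed $N$ there are therefore constants $\gamma>0$ and $\beta$ such that, in the strip,
\begin{equation}\label{eq:asymptotes}
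F_N(z,t)=O(\ee^{-\gamma|z|})+\begin{cases}0,&\re z\to+\infty,\\ \beta-4\delta\epsilon\sum_n\big(\kappa(a_n)z+\omega(a_n)t\big),&\re z\to-\infty.\end{cases}
\end{equation}
Each error term is a multiple of $\log(1+h)$, with $h$ a finite sum of decaying exponentials.
So \eqref{eq:asymptotes} is locally uniform in $t$ and may be differentiated in $z$ and $t$.
It follows that $F_N''$ and
\[
\uN(x,t)=\frac1{2\delta\epsilon}\int_{-\delta\epsilon}^{\delta\epsilon}F_N''(x+\ii y,t)\,\dd y
\]
are real Schwartz functions of $x$.
By Cauchy's theorem, a shift by $\ii y$ multiplies the Fourier transform by $\ee^{-y\xi}$. Averaging over $y$ gives \eqref{eq:Fourier}.

The multiplier in \eqref{eq:Fourier} is $1+O(\xi^2)$, so $\uN$ and $F_N''$ have the same first moment.
Multiply \eqref{eq:ILW} by $x$ and integrate.
The dispersive term is the second derivative of a Schwartz function and drops out. With \eqref{eq:asymptotes}, we find
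\[
\|\uN\|_{L^2}^2=\frac{\dd}{\dd t}\int_\R x\,\uN\,\dd x=\frac{\dd}{\dd t}\Big[xF_N'-F_N\Big]_{x=-\infty}^{x=+\infty}=-4\delta\epsilon\sum_{n=1}^N\omega(a_n).
\]
This does not depend on $t$. Since $\int_{I_n}\rw=4\delta\epsilon$, it converges to
\[
-\int\omega(a)\rw(a)\,\dd a=\int2s\,\J[\rw](s)\,\dd s=\int2s\big(x_+(s)-x_-(s)\big)\,\dd s=\|u_0\|_{L^2}^2,
\]
by Lemma \ref{lem:phase} and \eqref{eq:Weyl}.
\end{proof}

\subsection{The Strong Limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $e_N(t):=\uN(\diamond,t)-\uB(\diamond,t)$. All limits below are uniform in $0\le t<t_{\mathrm c}$.
Since $t_{\mathrm c}$ is finite, Theorems \ref{thm:discrete} and \ref{thm:minimum} give $|F_N-F|\le Cr_N(1+|x|)$.

Let $\widehat\chi\in\mathcal{C}_0^\infty(\R)$, and let $\widehat{\chi_N}$ be $\widehat\chi$ times the even multiplier in \eqref{eq:Fourier}.
Then $\chi_N\to\chi$ in the Schwartz space.
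By \eqref{eq:Fourier}, $\int\chi\,\uN\,\dd x=\int\chi_NF_N''\,\dd x$.
Using $F''=\uB$ and integrating by parts twice, we obtain
\[
\int_\R\chi\,e_N(t)\,\dd x=\int_\R\chi_N''\,(F_N-F)\,\dd x+\int_\R(\chi_N-\chi)\,\uB\,\dd x\longrightarrow0 .
\]
Such $\chi$ are dense in $L^2(\R)$.
The functions $e_N(t)$ are uniformly bounded in $L^2(\R)$, by Lemma \ref{lem:strip} and because $\|\uB(\diamond,t)\|_{L^2}=\|u_0\|_{L^2}$.
Hence $\int\chi\,e_N(t)\,\dd x\to0$ uniformly for $\chi$ in any totally bounded subset of $L^2(\R)$.

The family $\{\uB(\diamond,t):0\le t<t_{\mathrm c}\}$ is such a subset.
Indeed, the level set \eqref{eq:levels} moves rigidly with speed $2s$, so
\[
\|\uB(\diamond,t)-\uB(\diamond,t')\|_{L^2}^2\le\um\|\uB(\diamond,t)-\uB(\diamond,t')\|_{L^1}\le\um\int4s\,|t-t'|\,\dd s=2\um^3|t-t'| .
\]
We may therefore take $\chi=\uB(\diamond,t)$. With Lemma \ref{lem:strip}, this gives
\[
\|e_N(t)\|_{L^2}^2=\|\uN(\diamond,t)\|_{L^2}^2-\|u_0\|_{L^2}^2-2\int_\R\uB(x,t)\,e_N(t)\,\dd x\longrightarrow0 . \qedhere
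\]
\end{proof}

\section{Conclusion}

The proof shows where the catastrophe time enters.
Theorem \ref{thm:discrete}, Lemma \ref{lem:strip} and the identity \eqref{eq:square} hold for all $t$.
After $t_{\mathrm c}$, however, the intervals $(X_-(s),X_+(s))$ are no longer nested, so they are not the level sets of a function and \eqref{eq:minimizer} is unavailable.
The levels are then coupled through the requirement $f\in\J[\A]$.
Completing the square in \eqref{eq:square} shows that the problem becomes that of finding the point of the fixed convex set $\J[\A]\subset L^2(0,\um)$ nearest to $s\mapsto x_+(s)+2ts-x$.
It would be interesting to describe the dispersive shock wave from this formulation.

Like the theorem of \cite{Mitchell}, our result concerns the ensemble built from the modified scattering data.
It does not address the conjectured asymptotics of the true scattering data of $u_0$ \cite[Conjecture 1.1]{Mitchell}.

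\end{document}
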